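\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\ttd}{\widetilde{\mathrm{td}}}
\newcommand{\Ob}{\mathrm{Ob}}
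\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}

\title[QK and GV via quotients of stable maps]{Quantum $K$-invariants and Gopakumar--Vafa invariants via quotients of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Y.-C.~Chou and Y.-P.~Lee that, in genus zero, the \emph{quantum $K$-invariants} (QK) and the \emph{Gopakumar--Vafa invariants} (GV) of a Calabi--Yau threefold (CY3) are finite integral linear combinations of each other. Dividing a stable map by an automorphism turns the Riemann--Roch formula into a sum over a zero-cycle. This reduces every CY3 to the resolved conifold, which is evaluated by one torus localization.

The Jockers--Mayr formula follows, as does a closed multiple cover formula with descendants at all marked points. The adelic characterization of quantum $K$-theory is not used.
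\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Main result}
This paper compares \emph{Gopakumar--Vafa invariants} \cite{GV} with \emph{quantum $K$-theory} \cite{Giv, Lee04} in genus zero. Its purpose is to give a simpler proof of the following theorem of Y.-C.~Chou and Y.-P.~Lee \cite{CL2}.

\begin{maintheorem}
Let $X$ be a Calabi--Yau threefold. Each genus zero quantum $K$-invariant of $X$ of nonzero degree, with arbitrary insertions and descendants, is a finite linear combination of genus zero Gopakumar--Vafa invariants, and an explicit multiple cover formula gives the coefficients. Each genus zero Gopakumar--Vafa invariant is in turn an explicit finite linear combination of quantum $K$-invariants. In both directions the coefficients are integers.
\end{maintheorem}

The precise statements are Theorems~\ref{t:red} and~\ref{t:mc} and equation~\eqref{e:inverse}. In \cite{CL2} the explicit part of the theorem is the formula for the $J$-function conjectured by H.~Jockers and P.~Mayr (JM) in \cite{JM}. We prove that formula as Theorem~\ref{t:JM}. Theorem~\ref{t:mc} goes somewhat further: it gives in closed form the invariants with descendants at several points, which \cite{CL2} reaches by a recursion.

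\subsection{Multiple covers on Calabi--Yau threefolds}
Linear relations between QK and GV were predicted by Jockers and Mayr \cite{JM}, who computed the case of the resolved conifold, and for the quintic by S.~Garoufalidis and E.~Scheidegger \cite{GS}. Chou and Lee proved them for the quintic in \cite{CL1} and in general in \cite{CL2}. See also \cite{Chou} for higher dimensions.

The proof in \cite{CL2} expands the JM formula at every root of unity and checks it against the adelic characterization of A.~Givental and V.~Tonita \cite{GT}. That characterization rests on a description of all components of the inertia stack and on twisted orbifold Gromov--Witten theory. The remaining descendants are then treated with the relations of \cite{LP}. Chou and Lee also point out that the formula is what one would get if all rational curves on $X$ were isolated $(-1,-1)$-curves, a heuristic they call the virtual Clemens conjecture.

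We prove directly the identity which this heuristic predicts. Like \cite{GT} and \cite{CL2}, we start from the virtual Kawasaki--Riemann--Roch formula. However, we never list the components of the inertia stack, and we evaluate no integral over any of them. The other inputs are standard intersection theory, torus localization and the Aspinwall--Morrison number $1/k^3$.

The work closest in plan is that of G.~Yan \cite{Yan}, on invariants without marked points in Morava $K$-theory and related theories at odd primes. Yan localizes on the conifold with the linearization used in Section~\ref{s:4}, and finds the same two kinds of surviving graphs. The passage to a general CY3 is made there by the symplectic cluster decomposition of E.~Ionel and T.~Parker \cite{IP}. J.~Pardon \cite{Par} gives another reduction of curve counting to local curves. Our reduction does not deform the complex structure of $X$.

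Several ingredients are borrowed. The linearization just mentioned is due to C.~Faber and R.~Pandharipande \cite{FP}. Studying a symmetric stable map through quotient curves is the basic idea of \cite{GT}. Obtaining virtual classes by base change from the space of unmarked stable maps is a device of K.~Costello \cite{Cos}.

\subsection{Contents of the paper}
Section~\ref{s:1} states the three formulas and deduces the Main Theorem. Section~\ref{s:2} records the general results that we quote. The reduction to the conifold is proved in Section~\ref{s:3}. Section~\ref{s:4} contains the localization, from which the multiple cover formula and the JM formula are read off.

\section{QK, GV and the JM formula} \label{s:1}

\subsection{The invariants}
A Calabi--Yau threefold is here a smooth complex projective threefold $X$ with $c_1(X)=0$ in $H^2(X,\QQ)$. Fix a projective embedding. The letters $\beta,\gamma,\delta$ denote classes of positive degree in $H_2(X,\ZZ)$, which may have torsion. A sum over $r\gamma=\beta$ runs over the finitely many pairs $(r,\gamma)$ with $r\geq 1$ and $r\gamma=\beta$. As in \cite{CL2}, the rational numbers $\GV_\beta$ are defined recursively by
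\begin{equation} \label{e:GV}
 \GW_\beta := \deg\, [\M_{0,0}(X,\beta)]^{\vir} = \sum_{k\delta=\beta} \frac{\GV_\delta}{k^3}.
\end{equation}

Let $K(X)$ be the topological $K$-group. For $n\geq 0$, $\Phi_i\in K(X)$ and $k_i\in\ZZ$, the quantum $K$-invariants \cite{Lee04} are the integers
\[
 \Big\langle \prod_{i=1}^n \tau_{k_i}(\Phi_i) \Big\rangle^X_\beta
 := \chi\Big( \M_{0,n}(X,\beta),\ \cO^{\vir}\otimes \bigotimes_{i=1}^n L_i^{k_i}\, \ev_i^*\Phi_i \Big),
\]
where $L_i$ is the cotangent line at the $i$-th marked point.

The \emph{resolved conifold} $Y$ is the total space of $\cO(-1)^{\oplus 2}$ over $\PP^1$. For $r\geq 1$ the stack $\M_{0,n}(Y,r)=\M_{0,n}(\PP^1,r)$ is smooth and proper, so the same definition applies to $Y$. If $\pi$ and $f$ denote the universal curve and the universal map, then
\[
 \cO^{\vir}=\lambda_{-1}(\Ob^\vee), \qquad \Ob := R^1\pi_* f^*\cO(-1)^{\oplus 2},
\]
where $\lambda_{-1}=\sum_i(-1)^i\Lambda^i$. We have $K(Y)=K(\PP^1)=\ZZ\oplus\ZZ p$, where $p=\cO(1)-1$ is the class of a point. For $\Phi\in K(X)$ put
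\[
 \Phi|_\gamma := \operatorname{rk}\Phi + \Big(\int_\gamma c_1(\Phi)\Big)\, p \ \in K(\PP^1).
\]
This is the pull-back of $\Phi$ by any continuous map $\PP^1\to X$ of class $\gamma$.

\subsection{Three formulas}

\begin{theorem}[Reduction to the conifold] \label{t:red}
For every Calabi--Yau threefold $X$,
\[
 \Big\langle \prod_{i=1}^n \tau_{k_i}(\Phi_i) \Big\rangle^X_\beta
 = \sum_{r\gamma=\beta} \GV_\gamma\, \Big\langle \prod_{i=1}^n \tau_{k_i}(\Phi_i|_\gamma) \Big\rangle^Y_r .
\]
\end{theorem}

Line bundles span $K(\PP^1)$, so it suffices to evaluate the invariants of $Y$ on them. Let $\PP^1[n]:=\M_{0,n}(\PP^1,1)$, a smooth projective variety. Let $\CC^*$ act on $\PP^1$ so that the coordinate $w$ has character $s$, and write $\chi_s$ for the equivariant Euler characteristic. Set
\[
 \Delta(s):=(1-s)(1-s^{-1}).
\]

\begin{theorem}[Multiple cover formula] \label{t:mc}
Let $r\geq 1$, $n\geq 0$, $k_i,m_i\in\ZZ$ and $m=\sum_i m_i$. Define the integers $h_j$ by
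\[
 H(s) := \chi_s\Big( \PP^1[n],\ \bigotimes_{i=1}^n L_i^{k_i}\, \ev_i^*\cO(rm_i[\infty]) \Big), \qquad
 \Delta(s)H(s)=\sum_{j\in\ZZ} h_j s^j .
\]
Then
\[
 \Big\langle \prod_{i=1}^n \tau_{k_i}(\cO(m_i)) \Big\rangle^Y_r = \frac12 \sum_{j\in\ZZ} (r+j)(r+m-j)\, h_{rj}.
\]
\end{theorem}

\begin{remark} \label{r:explicit}
The Laurent polynomial $H$ is explicit. A fixed component of $\PP^1[n]$ is specified by the sets $I$ and $J$ of marked points over $0$ and $\infty$, and localization gives
\[
 H(s)=\sum_{I\sqcup J=\{1,\dots,n\}} s^{\,r\sum_{j\in J}m_j}\, W_I(s)\, W_J(s^{-1}).
\]
Here $W_\emptyset=1$, $W_{\{i\}}=s^{k_i}/(1-s)$, and for $|I|\geq 2$
\[
\begin{split}
 W_I(s) &= \chi\Big(\M_{0,I\cup\{0\}},\ \frac{\bigotimes_{i\in I}L_i^{k_i}}{(1-s)(1-sL_0)}\Big) \\
 &= \sum_{b_0+\sum_{i\in I} b_i=|I|-2} \frac{(|I|-2)!}{b_0!\,(1-s)^{b_0+2}} \prod_{i\in I}\frac{1}{b_i!}\binom{k_i}{b_i},
\end{split}
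\]
where all $b_i\geq 0$. For $k_i\geq 0$ the last equality follows by taking coefficients in the formula of \cite{Lee97},
\[
 \chi\Big(\M_{0,l},\ \prod_i\frac{1}{1-q_iL_i}\Big)=\Big(1+\sum_i\frac{q_i}{1-q_i}\Big)^{l-3}\prod_i\frac{1}{1-q_i}.
\]
It then holds for all $k_i$, because both sides are polynomials in the $k_i$.
\end{remark}

For the JM formula we use the notation of \cite{CL2}. Choose a basis $\{\Phi_{ij}\}$ of $K(X)\otimes\QQ$ such that $\Phi_{01}=1$ and, for each $i$, the classes $\ch(\Phi_{ij})$ form a basis of $H^{2i}(X,\QQ)$. Let $\{\Phi^{ij}\}$ be the dual basis for the pairing $\chi(X,\Phi\otimes\Phi')$. Put
\[
 t=\sum_j t_j\Phi_{1j},\quad \beta_j=\int_\beta\ch(\Phi_{1j}),\quad \beta_t=\sum_j t_j\beta_j,\quad F(t)=\frac16\int_X\ch(t)^3 .
\]
The $J$-function is
\[
 J^K(t):=1-q+t+\sum_{\beta,n,i,j}\frac{Q^\beta\,\Phi^{ij}}{n!}\sum_{k\geq 0}q^k\,\big\langle \tau_k(\Phi_{ij})\,\tau_0(t)^n\big\rangle^X_\beta ,
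\]
where in this sum the terms with $\beta=0$ and $n\geq 2$ are also included. Define
\[
\begin{aligned}
 a(r,q^r)&=\frac{r}{1-q^r}+\frac{q^r}{(1-q^r)^2},\qquad
 b(r,q^r)=\frac{r^2}{1-q^r}-\frac{q^r(1+q^r)}{(1-q^r)^3},\\
 c(r,q,x)&=\frac{x}{r(1-q)(1-q^r)}+\frac{e^x-1-x}{r^2(1-q)^2},\\
 d(r,q,x)&=\frac{x\,\big(r(1-q^r)-q^r\big)}{r(1-q)(1-q^r)^2}+\frac{x^2}{2r^2(1-q)^2}\\
 &\qquad+\frac{(1-3q)\big(e^x-1-x-\frac{x^2}{2}\big)+qx\,(e^x-1-x)}{r^3(1-q)^3}.
\end{aligned}
\]

\begin{theorem}[JM formula, {\cite{JM,CL2}}] \label{t:JM}
For every Calabi--Yau threefold $X$,
\[
\begin{split}
 J^K(t)={}&1-q+t+\frac{\sum_j\Phi^{1j}\,\partial_{t_j}F(t)}{1-q}+\frac{\Phi^{01}F(t)}{(1-q)^2}\\
 &+(1-q)\sum_{\beta}\sum_{r\geq 1}\GV_\beta\,Q^{r\beta}\Big[\sum_j\beta_j\Phi^{1j}\big(a(r,q^r)+c(r,q,r\beta_t)\big)\\
 &\hspace{52mm}+\Phi^{01}\big(b(r,q^r)+d(r,q,r\beta_t)\big)\Big].
\end{split}
\]
\end{theorem}

\begin{remark}
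The statement corrects two points in the formula as printed in the arXiv version of \cite{CL2}.

\textbf{(1)} The last argument of $c$ and $d$ is printed there as $\beta_t$. It should be $r\beta_t$, the degree of $t$ on the total class $r\beta$, as it is in \cite{JM}.

\textbf{(2)} The degree zero term $\Phi^{01}F(t)/(1-q)^2$ is printed there with an additional factor $q$. The coefficient of $\Phi^{01}F(t)$ is $\chi(\M_{0,4},(1-qL_1)^{-1})=\sum_{k\geq 0}(k+1)q^k$, so this factor should be absent.
\end{remark}

\subsection{From the formulas to the Main Theorem}

\begin{proposition}
The Main Theorem follows from Theorems~\ref{t:red} and~\ref{t:mc}.
\end{proposition}

\begin{proof}
Theorem~\ref{t:red} writes each quantum $K$-invariant as a finite combination of the $\GV_\gamma$. The coefficients are given by Theorem~\ref{t:mc} and Remark~\ref{r:explicit}. They are integers, being Euler characteristics of integral $K$-classes on $\M_{0,n}(\PP^1,r)$.

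For the converse take $n=0$. Then $H=1$, so $h_0=2$ and $h_{\pm1}=-1$, and Theorem~\ref{t:mc} gives $\langle\ \rangle^Y_r=r^2$ for all $r\geq 1$. Theorem~\ref{t:red} and M\"obius inversion now give
\begin{equation} \label{e:inverse}
 \langle\ \rangle^X_\beta=\sum_{r\gamma=\beta}r^2\,\GV_\gamma,\qquad
 \GV_\beta=\sum_{r\gamma=\beta}\mu(r)\,r^2\,\langle\ \rangle^X_\gamma .
\end{equation}
In particular every $\GV_\beta$ is an integer.
\end{proof}

\section{Riemann--Roch, virtual classes and localization} \label{s:2}

We collect the results used below. Chow groups have rational coefficients, and all obstruction theories have global resolutions.

\textbf{Stable maps.} For a projective space $P$, the stack $\M_{0,n}(P,d)$ is smooth and proper, and the maps with smooth domain are dense in it \cite{Kon,FuP}. For any smooth target $Z$, the virtual tangent bundle of $\M_{0,n}(Z,\beta)$ has $K$-class
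\begin{equation} \label{e:Tvir}
 T^{\vir}=\cT+R\pi_*f^*T_Z .
\end{equation}
Here $\cT$ is the class of deformations minus infinitesimal automorphisms of the pointed domain. It is pulled back from the stack of prestable curves. The Aspinwall--Morrison formula \cite{AM,Manin,Voi} states that
\begin{equation} \label{e:AM}
 \deg\,[\M_{0,0}(Y,k)]^{\vir}=1/k^3 .
\end{equation}

\textbf{Riemann--Roch.} The inertia stack $IM$ of a Deligne--Mumford stack $M$ parametrizes objects of $M$ with an automorphism $g$. If $M$ is smooth then so is $IM$, and $T_{IM}$ is the $g$-invariant part of $T_M$. A vector bundle $V$ on $M$ splits over $IM$ into eigenbundles $V_\zeta$ of $g$. With $x_{\zeta,j}$ the Chern roots of $V_\zeta$, put
\[
 \tch(V)=\sum_{\zeta,j}\zeta\,e^{x_{\zeta,j}},\qquad
 \ttd(V)=\td(V_1)\prod_{\zeta\neq 1}\prod_j\big(1-\zeta^{-1}e^{-x_{\zeta,j}}\big)^{-1}.
\]
Both depend only on the $K$-class of $V$. For $M=\M_{0,n}(Z,\beta)$, with $Z$ projective or $Z=Y$, the $g$-invariant part of the obstruction theory defines a virtual class $[IM]^{\vir}$. The virtual Kawasaki--Riemann--Roch formula (\cite[Theorem~1.1]{Ton}, building on \cite{Kaw,FG}) is\footnote{It comes from an equality of cycle classes, compatible with push-forward to $Z^n$ \cite{Toen}, and so applies to topological classes $\Phi_i$. It is used in this form in \cite{GT,CL2}.}
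\begin{equation} \label{e:KRR}
 \Big\langle \prod_{i} \tau_{k_i}(\Phi_i) \Big\rangle^Z_\beta
 =\int_{[IM]^{\vir}}\ttd(T^{\vir})\prod_i\tch(L_i^{k_i})\,\ev_i^*\ch(\Phi_i).
\end{equation}

\textbf{Virtual classes.} Let $M$ be a closed substack of a smooth Deligne--Mumford stack $A$, with normal cone $C_{M/A}$. For any perfect obstruction theory on $M$, Siebert's formula \cite{Sie} states that\footnote{The proof for stacks is the same as for schemes. Let $E_0\to E_1$ resolve the virtual tangent complex, and let $D\subset E_1$ be the obstruction cone, so that $[M]^{\vir}=\{c(E_1)\cap s(D)\}_{\operatorname{vdim}M}$. The fiber product of $D$ and $C_{M/A}$ over the intrinsic normal cone is an extension of $D$ by $T_A$, and of $C_{M/A}$ by $E_0$. Hence $c(E_0)\cap s(D)=c(T_A)\cap s(C_{M/A})$ by \cite[Example~4.1.6]{Ful}.}
\begin{equation} \label{e:Sie}
 [M]^{\vir}=\big\{c(T_A-T^{\vir})\cap s(C_{M/A})\big\}_{\operatorname{vdim}M},
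\end{equation}
where $c$ and $s$ are the total Chern and Segre classes. We use it as follows.

\begin{lemma} \label{l:bc}
Let $\rho:A'\to A$ be a morphism of smooth Deligne--Mumford stacks, $M\subset A$ a closed substack, and $M'=\rho^{-1}(M)$. Suppose that the conormal sheaf of $M$ in $A$ is a quotient of $E^\vee$, where $E$ is a vector bundle on $M$. Suppose also that $M$ and $M'$ have perfect obstruction theories whose virtual tangent bundles have $K$-classes $T_A-E$ and $T_{A'}-\rho^*E$. Then $[M']^{\vir}=\rho^![M]^{\vir}$, where $\rho^!$ is the refined Gysin map.
\end{lemma}

\begin{proof}
The surjection embeds $C_{M/A}$ in $E$, and so defines a virtual pull-back $i^!$ along $i:M\to A$ \cite{Man}. By definition $i^![A]=0_E^![C_{M/A}]$. This is the part of $c(E)\cap s(C_{M/A})$ of the expected dimension, so it equals $[M]^{\vir}$ by \eqref{e:Sie}. Likewise $i^![A']=[M']^{\vir}$. Virtual pull-backs commute with Gysin maps \cite[Theorem~4.3]{Man}, so $i^![A']=i^!\rho^![A]=\rho^!i^![A]$.
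\end{proof}

\textbf{Localization.} Let $\TT=\CC^*$ act on $\PP^1$, and hence on $M=\M_{0,n}(\PP^1,r)$. For an equivariant $K$-class $V$,
\begin{equation} \label{e:loc}
 \chi_\TT(M,V)=\sum_Z\chi_\TT\Big(Z,\ \frac{V|_Z}{\lambda_{-1}(N_Z^\vee)}\Big),
\end{equation}
where $Z$ runs over the fixed components and $N_Z$ is the normal bundle \cite{Ver,KS}. On the right, $\TT$ is replaced by a finite cover acting trivially on each $Z$. If $Z=[W/A]$ with $A$ finite, the term of $Z$ is the average over $g\in A$ of the trace of $g$ on $\chi_\TT(W,\,\cdot\,)$. By the holomorphic Lefschetz formula \cite{AS}, this trace depends only on the restriction of the integrand to the fixed locus $W^g$.

\section{Proof of the reduction to the conifold} \label{s:3}

In this section $X$ is either a Calabi--Yau threefold or the conifold $Y$, embedded as a locally closed subvariety of a projective space $P$. For a target $Z$, we write $M_n(Z)$ for the stack of all nonconstant $n$-pointed genus zero stable maps, and $I_n(Z)$ for its inertia stack. For our targets these stacks are proper in each degree, and $M_n(X)$ is closed in $M_n(P)$.

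\subsection{Outline of the proof}
There are three steps.

\textbf{(1)} Dividing a stable map by an automorphism gives a morphism $\rho:I_n(X)\to M_0(X)$. The virtual class of $I_n(X)$ is the pull-back of the zero-cycle $[M_0(X)]^{\vir}$. Thus \eqref{e:KRR} is a sum of integrals over fibers of $\rho$.

\textbf{(2)} On a fiber, $T_X$ disappears from the integrand. Over a map with smooth domain, the fiber itself does not depend on the target.

\textbf{(3)} Each point of the zero-cycle can be moved, in a neighborhood of $X$ in $P$, to a map with smooth domain. Hence QK is a \emph{universal} linear function of GW, which can be identified by taking $X=Y$.

\subsection{The quotient map}
Let $(C,x_1,\dots,x_n,f,g)$ be a family in $I_n(Z)$. Locally on the base, $g$ has finite order. In characteristic zero the invariants of a finite group form a direct summand. Hence $C/\langle g\rangle$ is flat over the base, and its formation commutes with base change. Its fibers are connected nodal curves, of genus zero because $H^1(\cO_{C/\langle g\rangle})=H^1(\cO_C)^g=0$.

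The map $f$ descends to this quotient. Forget the marked points and stabilize \cite{BM}. The result is a stable map $\bar f:\bar C\to Z$, together with a $g$-invariant surjection $\eta:C\to\bar C$. Since stabilization contracts only trees of rational curves, we have
\begin{equation} \label{e:eta}
 f=\bar f\circ\eta,\qquad (R\eta_*\cO_C)^g=\cO_{\bar C}.
\end{equation}
This defines a morphism
\[
 \rho:I_n(Z)\longrightarrow M_0(Z),\qquad (C,x_1,\dots,x_n,f,g)\longmapsto(\bar C,\bar f).
\]
Take $Z=P$. By \eqref{e:eta}, a family $f$ factors through $X$ if and only if $\bar f$ does. So $I_n(X)=\rho^{-1}(M_0(X))$ as substacks of $I_n(P)$. From now on $\rho^!$ is the refined Gysin map of $\rho:I_n(P)\to M_0(P)$, a morphism of smooth stacks.

\begin{lemma} \label{l:pull}
$[I_n(X)]^{\vir}=\rho^![M_0(X)]^{\vir}$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{l:bc}. The normal bundle $N$ of $X$ in $P$ is a quotient of $T_P|_X$, so it is globally generated. In genus zero this gives $R^1\pi_*f^*N=0$. Thus $E_n:=\pi_*f^*N$ is a vector bundle on $M_n(X)$, compatible with base change, and \eqref{e:Tvir} gives $T^{\vir}=T_{M_n(P)}-E_n$. By \eqref{e:eta} and the projection formula, the $g$-invariant part of $E_n$ is $\rho^*E_0$. The virtual tangent bundle of $I_n(X)$ therefore has class $T_{I_n(P)}-\rho^*E_0$.

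Let $\cJ$ be the ideal of $M_0(X)$ in $M_0(P)$. Pulling back the equations of $X$ by the universal map gives a homomorphism $f^*N^\vee\to\pi^*(\cJ/\cJ^2)$, or equivalently a homomorphism $E_0^\vee\to\cJ/\cJ^2$. Write its image as $\cJ'/\cJ^2$. Over the substack defined by $\cJ'$ the universal map factors through $X$. Hence $\cJ'=\cJ$, and the conormal sheaf is a quotient of $E_0^\vee$.
\end{proof}

\subsection{Fibers of the quotient map}
For a point $y=(\bar C,\bar f):\operatorname{Spec}\CC\to M_0(P)$, let $I_y$ be the fiber of $\rho$ over $y$. It carries the cycle class $\rho^![y]$. Since $g$ commutes with $\eta$, it is an automorphism of each object of $I_y$, and $\ttd$ is defined on the $K$-group of $I_y$.

\begin{lemma} \label{l:CY}
If $y\in M_0(X)$, then $\ttd(T^{\vir})=\ttd(\cT)$ on $I_y$, where $T^{\vir}$ is the virtual tangent bundle of $M_n(X)$.
\end{lemma}

\begin{proof}
The $K$-class of a vector bundle on the projective curve $\bar C$ is determined by its rank and determinant. Indeed, after an ample twist the bundle is globally generated, and then it has a trivial subbundle of corank one. The determinant of $\bar f^*T_X$ has degree zero on every component of the rational tree $\bar C$, so it is trivial. Thus $\bar f^*T_X=3\,\cO_{\bar C}$ in $K$-theory.

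Over $I_y$ the universal map is $\bar f\circ\eta$, with $\bar f$ fixed. Therefore $R\pi_*f^*T_X=3\,R\pi_*\cO=3\,\cO$ in the $K$-group of $I_y$. Now apply \eqref{e:Tvir}.
\end{proof}

Let $\cF\subset I_n(\PP^1)$ be the preimage under $\rho$ of the point $\M_{0,0}(\PP^1,1)$. It is open and closed in $I_n(\PP^1)$. Write $\cF=\bigsqcup_{r\geq 1}\cF_r$, where $r$ is the degree of the map $C\to\PP^1$.

\begin{lemma} \label{l:smooth}
If $y=(\PP^1,\bar f)$ has smooth domain, then composition with $\bar f$ identifies $\cF$ with $I_y$, and $\rho^![y]=[\cF]$.
\end{lemma}

\begin{proof}
An object of $I_y$ is a pointed curve $C$ with an automorphism $g$ and a $g$-invariant map $\eta:C\to\PP^1$, subject to two conditions: $\bar f\circ\eta$ is stable, and $\eta$ induces the stabilization of $C/\langle g\rangle\to P$. As $\bar f$ is finite, $\eta$ and $\bar f\circ\eta$ contract the same components. So the conditions say that $\eta$ is stable and that $C/\langle g\rangle\to\PP^1$ stabilizes to the identity of $\PP^1$. This is the definition of $\cF$.

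The same argument applies over the variety $B$ of all nonconstant maps $\PP^1\to P$, and gives $I_n(P)\times_{M_0(P)}B=\cF\times B$. Since $B\to M_0(P)$ is smooth, $\rho$ is flat over the locus of smooth domains. There $\rho^!$ is the flat pull-back.
\end{proof}

\subsection{Moving the zero-cycle}
Fix $n$ and $k_1,\dots,k_n$. For $\phi_i\in K(\PP^1)$ define
\[
 \Lambda_r(\phi_1,\dots,\phi_n):=\int_{\cF_r}\ttd(\cT)\prod_i\tch(L_i^{k_i})\,\ev_i^*\ch(\phi_i).
\]
These numbers do not depend on $X$, and their values will not be needed.

\begin{proposition} \label{p:univ}
For $X$ a Calabi--Yau threefold or $X=Y$,
\[
 \Big\langle \prod_{i} \tau_{k_i}(\Phi_i) \Big\rangle^X_\beta=\sum_{r\gamma=\beta}\GW_\gamma\,\Lambda_r(\Phi_1|_\gamma,\dots,\Phi_n|_\gamma).
\]
\end{proposition}

\begin{proof}
Let $U$ be a tubular neighborhood of $X$ in $P$, in the classical topology. Then $H_2(U,\ZZ)=H_2(X,\ZZ)$ and $K(U)=K(X)$. The maps with image in $U$ form open sets $M_0(U)\subset M_0(P)$ and $I_n(U)=\rho^{-1}(M_0(U))$. On these sets the class of a map in $H_2(X,\ZZ)$ is locally constant. Define $\Theta\in H^*(I_n(U),\CC)$ to be
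\[
 \ttd(\cT)\prod_i\tch(L_i^{k_i})\,\ev_i^*\ch(\Phi_i)
\]
on the maps of class $\beta$, and zero elsewhere. For $y\in M_0(U)$ put
\[
 \theta(y):=\int_{\rho^![y]}\Theta .
\]

We claim that if $y$ has class $\gamma$, then
\begin{equation} \label{e:theta}
 \theta(y)=
 \begin{cases}
  \Lambda_r(\Phi_1|_\gamma,\dots,\Phi_n|_\gamma) & \text{if }\beta=r\gamma,\\
  0 & \text{if $\beta$ is not a multiple of $\gamma$.}
 \end{cases}
\end{equation}
If $y=(\PP^1,\bar f)$ has smooth domain, this follows from Lemma~\ref{l:smooth}: the maps coming from $\cF_r$ have class $r\gamma$, we have $\bar f^*\Phi_i=\Phi_i|_\gamma$, and $\cT$ and $L_i$ depend only on the pointed domain.

For general $y$, choose a smooth curve $S\to M_0(P)$ through $y$ whose general point has smooth domain. In the degree of $\beta$, the stack $I_n(P)\times_{M_0(P)}S$ is proper over $S$. It carries the cycle $\rho^![S]$, whose intersection with the fiber over $y'\in S$ is $\rho^![y']$. Take a small disc in $S$ around $y$ which maps into $M_0(U)$. For $y'$ in the disc, the cycles $\rho^![y']$ are homologous in the preimage of the disc, where $\Theta$ is defined. So $\theta$ is constant on the disc, and \eqref{e:theta} follows.

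The stack $M_0(X)$ has virtual dimension zero. Write $[M_0(X)]^{\vir}=\sum_y n_y[y]$ with $n_y\in\QQ$. The $n_y$ of the points of class $\gamma$ add up to $\GW_\gamma$. By \eqref{e:KRR} and Lemmas~\ref{l:pull} and~\ref{l:CY}, the invariant in the proposition equals $\sum_y n_y\,\theta(y)$. Now apply \eqref{e:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}]
Abbreviate $\Lambda_r(\Phi_1|_\gamma,\dots,\Phi_n|_\gamma)$ to $\Lambda_r(\gamma)$. Apply Proposition~\ref{p:univ} to $Y$ with the insertions $\Phi_i|_\delta$. Since $(\Phi_i|_\delta)|_k=\Phi_i|_{k\delta}$, formula \eqref{e:AM} gives
\[
 \Big\langle \prod_{i} \tau_{k_i}(\Phi_i|_\delta) \Big\rangle^Y_l=\sum_{rk=l}\frac{\Lambda_r(k\delta)}{k^3}.
\]
Multiply by $\GV_\delta$ and sum over $l\delta=\beta$. By \eqref{e:GV} the result is
\[
 \sum_{rk\delta=\beta}\frac{\GV_\delta}{k^3}\,\Lambda_r(k\delta)=\sum_{r\gamma=\beta}\GW_\gamma\,\Lambda_r(\gamma).
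\]
By Proposition~\ref{p:univ} for $X$, this is $\langle\prod_i\tau_{k_i}(\Phi_i)\rangle^X_\beta$.
\end{proof}

\section{Multiple cover formula and JM formula} \label{s:4}

\subsection{Localization on the conifold}
We begin with a lemma on pointed curves.

\begin{lemma} \label{l:trivial}
Let $n\geq 1$ and $\nu\geq 2$. Denote the marked points on $\M_{0,n+\nu}$ by $x_1,\dots,x_n,y_1,\dots,y_\nu$, and let $\sigma$ permute the $y_j$ in one cycle. Then the cotangent line at $y_1$ is trivial on the fixed locus of $\sigma$.
\end{lemma}

\begin{proof}
On a stable curve $D$, let $\omega_j$ be the section of $\omega_D(y_j+x_1)$ with residue $1$ at $y_j$. It vanishes off the chain of components joining $y_j$ to $x_1$. The value of $\omega_2+\dots+\omega_\nu$ at $y_1$ defines a section of the cotangent line over $\M_{0,n+\nu}$. We show that it is nonzero at each fixed point $D$.

There $\sigma$ is induced by an automorphism of $D$ fixing all $x_i$. Root the dual tree of $D$ at $x_1$, and let $D_1$ be the component containing $y_1$. All $y_j$ lie at the same distance from the root, so none lies beyond $D_1$. If $\sigma$ preserves $D_1$, then all $y_j$ lie on $D_1$. If it does not, then no $x_i$ lies on or beyond $D_1$, so $D_1$ is a leaf, and by stability it carries at least two of the $y_j$.

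In both cases the $y_j$ on $D_1$ form one orbit, of size $l\geq 2$, of the stabilizer of $D_1$ in $\langle\sigma\rangle$. This cyclic group fixes the point of $D_1$ which is $x_1$ or leads to $x_1$. So $D_1$ has a coordinate $w$ in which that point is $\infty$, the orbit is $\bmu_l$, and $y_1=1$. Only the $y_j$ on $D_1$ contribute to the section, and its value is
\[
 \sum_{\zeta\in\bmu_l\setminus\{1\}}\frac{dw}{1-\zeta}=\frac{l-1}{2}\,dw\neq 0. \qedhere
\]
\end{proof}

Let $\TT$ act on the base $\PP^1$ of $Y$ so that the coordinate $z$ has character $u$. Following \cite{FP}, lift the action by viewing $Y$ as the total space of $\cO(-[0])\oplus\cO(-[\infty])$. At both fixed points $T_Y$ has character $u+1+u^{-1}$. A class $\phi\in K_\TT(\PP^1)$ is determined by its restrictions $\phi(0),\phi(\infty)\in\ZZ[u^{\pm1}]$. Hence $T_Y|_{\PP^1}=u+1+u^{-1}$, and \eqref{e:Tvir} becomes
\begin{equation} \label{e:TY}
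 T^{\vir}=u+1+u^{-1}+\cT .
\end{equation}

Let $f_r:\PP^1\to\PP^1$ be the cover $z=w^r$. The coordinate $w$ has character $s$, with $s^r=u$. We denote the $\bmu_r$-invariant part of a character by
\[
 \Big[\sum_j h_js^j\Big]_r:=\sum_j h_{rj}\,u^j .
\]
The equivariant invariants $\langle\cdots\rangle^\TT_r$ of $Y$ are Laurent polynomials in $u$, with value $\langle\cdots\rangle^Y_r$ at $u=1$.

\begin{proposition} \label{p:loc}
Let $n\geq 1$ and $\phi_i\in K_\TT(\PP^1)$, and put
\[
 H(s)=\chi_s\Big(\PP^1[n],\ \bigotimes_i L_i^{k_i}\,\ev_i^*f_r^*\phi_i\Big).
\]
There is a number $\kappa$, depending only on $r$ and $(k_1,\dots,k_n)$, such that
\begin{equation} \label{e:main}
 \Delta(u)\,\Big\langle\prod_i\tau_{k_i}(\phi_i)\Big\rangle^\TT_r
 =\big[\Delta(s)H(s)\big]_r-\kappa\Big(u^{-r}\prod_i\phi_i(0)+u^{r}\prod_i\phi_i(\infty)\Big).
\end{equation}
\end{proposition}

\begin{proof}
We apply \eqref{e:loc}. The fixed components of $\M_{0,n}(\PP^1,r)$ are indexed by decorated trees $\Gamma$ \cite{Kon}. The vertices are the connected components of $f^{-1}\{0,\infty\}$, and they carry the marked points. The edges are the noncontracted components, each of which maps by some $f_e$. The fixed component is $Z_\Gamma=[\M_\Gamma/A_\Gamma]$. Here $\M_\Gamma$ is the product of the moduli spaces of the contracted curves, and $A_\Gamma=(\prod_{\text{edges}}\bmu_e)\rtimes\operatorname{Aut}\Gamma$. Let $\nu$ be the number of edges.

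By \eqref{e:TY}, the normal bundle $N_\Gamma$ satisfies
\begin{equation} \label{e:N}
 N_\Gamma-\Ob=T^{\vir}-T_{Z_\Gamma}=u+1+u^{-1}+\mathrm{Sm}-\mathrm{Vect}.
\end{equation}
Here $\mathrm{Sm}$ is the sum of the lines smoothing the nodes that lie on edges. The space $\mathrm{Vect}$ consists of the vector fields on the edges which vanish at nodes and marked points.

\textbf{1}. \emph{Only single edges and stars contribute.} The summands of torus weight zero on the right of \eqref{e:N} are $1$ and the Euler fields $w\partial_w$, one for each edge. There are none in $N_\Gamma$. So the weight zero part of $\Ob$ has the class of the constant representation $R=\CC^\nu/\CC$, on which $A_\Gamma$ acts by permuting the edges. Thus $\lambda_{-1}(\Ob^\vee)$ contains the factor $\lambda_{-1}(R)$.

The trace of $g\in A_\Gamma$ on this factor is $\det(1-g\,|\,R)$. It equals $\nu$ if $g$ permutes the edges in one cycle, and zero otherwise. Suppose that such a $g$ exists. It fixes every vertex that carries a marked point, so each such vertex lies on all the edges. Hence either $\nu=1$, or $\Gamma$ is a star with $\nu\geq 2$ edges of equal degree $e=r/\nu$ and with all marked points at its center.

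\textbf{2}. \emph{Single edges.} The graphs with $\nu=1$ give the fixed components of $[\PP^1[n]/\bmu_r]$, the locus lying over the point $f_r$ of $\M_{0,0}(\PP^1,r)$. The map forgetting all marked points is smooth along this locus, and $\Ob$ is pulled back by it. So the normal bundle of the locus, minus $\Ob$, is the virtual tangent space of $\M_{0,0}(Y,r)$ at $f_r$. By \eqref{e:TY} this is $(u+1+u^{-1})-(s+1+s^{-1})$. By localization on $\PP^1[n]$, these graphs together contribute $[\Delta(s)H(s)]_r/\Delta(u)$.

\textbf{3}. \emph{Stars.} Suppose that the center lies over $0$. Then $\M_\Gamma=\M_{0,n+\nu}$ and $A_\Gamma=\bmu_e^\nu\rtimes S_\nu$. At the $j$-th node, let $\ell_j$ and $s_j$ be the cotangent lines of the center and of the edge. The smoothing line is $s_j^{-1}\ell_j^{-1}$. The vector fields on the edge are spanned by $w\partial_w$ and $w^2\partial_w$, and the latter spans a copy of $s_j$. By \eqref{e:N} the integrand on $\M_\Gamma$ is
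\[
 \frac{\prod_i\phi_i(0)}{\Delta(u)}\cdot\lambda_{-1}(R)\cdot
 \frac{\lambda_{-1}\big(\bigoplus_j s_j^{-1}\big)}{\lambda_{-1}\big(\bigoplus_j s_j\ell_j\big)}\cdot\bigotimes_i L_i^{k_i}.
\]

Let $g=(\epsilon_1,\dots,\epsilon_\nu;\sigma)$, where $\sigma$ is a $\nu$-cycle. The product of $g$ with the torus element permutes the lines $s_j$ cyclically, and its $\nu$-th power acts on each of them by $v=\epsilon_1\cdots\epsilon_\nu\,u^{\nu/e}$. On the fixed locus of $\sigma$, Lemma~\ref{l:trivial} trivializes $\ell_1$, and the powers of $\sigma$ carry this trivialization to the other $\ell_j$. On that locus the third factor therefore has the constant trace
\[
 \frac{1-v^{-1}}{1-v}=-v^{-1}.
\]
No other factor depends on the $\epsilon_j$. The average of $-v^{-1}$ over the $\epsilon_j$ is zero if $e>1$, and is $-u^{-r}$ if $e=1$.

Only the star with $r$ edges of degree one remains. The $r$-cycles form a fraction $1/r$ of $S_r$, and each has trace $r$ on $\lambda_{-1}(R)$. So this star contributes
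\[
 -\kappa\,\frac{u^{-r}\prod_i\phi_i(0)}{\Delta(u)},\qquad
 \kappa:=\operatorname{tr}\Big(\sigma\ \Big|\ \chi\big(\M_{0,n+r},\ \textstyle\bigotimes_i L_i^{k_i}\big)\Big).
\]
The symmetry $z\mapsto 1/z$ gives the contribution of the stars centered over $\infty$. For $r=1$ there are no stars, and we take $\kappa=0$.
\end{proof}

\subsection{Multiple cover formula}
The number $\kappa$ can be eliminated without computing it.

\begin{proof}[Proof of Theorem~\ref{t:mc}]
The case $n=0$ is equivalent to the case $n=1$, $k_1=m_1=0$, because $R\pi_*\cO=\cO$ and $\Ob$ is pulled back by $\pi$. So let $n\geq 1$, and take $\phi_i=\cO(m_i[\infty])$ in \eqref{e:main}. Then $\phi_i(0)=1$ and $\phi_i(\infty)=u^{m_i}$, so
\[
 \Delta(u)\,\Big\langle\prod_i\tau_{k_i}(\phi_i)\Big\rangle^\TT_r=\sum_j h_{rj}\,u^j-\kappa\,(u^{-r}+u^{r+m}).
\]
Apply the linear functional $u^j\mapsto\frac12(r+j)(r+m-j)$ to both sides. It kills $u^{-r}$ and $u^{r+m}$. It sends $\Delta(u)u^j=2u^j-u^{j+1}-u^{j-1}$ to $1$ for every $j$, so on the left it returns the value of the invariant at $u=1$.
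\end{proof}

\subsection{JM formula}
For $\phi\in K(\PP^1)$ and $n\geq 0$ put
\[
 G_n(\phi):=\sum_{k\geq 0}q^k\,\big\langle\tau_k(\phi)\,\tau_0(p)^n\big\rangle^Y_r .
\]
The following values were found by Jockers and Mayr \cite[\S~2.3]{JM} from the $I$-function. We derive them from \eqref{e:main}.

\begin{proposition} \label{p:table}
We have
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
 & G_n(p) & G_n(1)\\ \hline
 n=0 & (1-q)\,a(r,q^r) & (1-q)\,b(r,q^r)\\
 n=1 & \dfrac{1}{1-q^r} & \dfrac{r}{1-q^r}-\dfrac{q^r}{(1-q^r)^2}\\
 n=2 & \dfrac{1}{1-q} & \dfrac{1}{1-q}\\
 n\geq 3 & \dfrac{r^{n-2}}{1-q} & r^{n-3}\,\dfrac{1+(n-3)q}{(1-q)^2}
\end{array}
\]
\end{proposition}

\begin{proof}
We sum \eqref{e:main} against $q^k$, and write $G_n^\TT$ for the equivariant series. Two lifts of $p$ are the skyscraper sheaves $\cO_0$ and $\cO_\infty$. Their restrictions to $(0,\infty)$ are $(1-u,0)$ and $(0,1-u^{-1})$. Hence
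\begin{equation} \label{e:pullp}
 f_r^*\cO_0=\frac{1-u}{1-s}\,\cO_0,\qquad f_r^*\cO_\infty=\frac{1-u^{-1}}{1-s^{-1}}\,\cO_\infty .
\end{equation}

\emph{The case $n=0$.} On $\PP^1[1]=\PP^1$ we have $L_1=\omega_{\PP^1}$, so
\[
\begin{split}
 \Delta(s)H(s)&=\phi(0)\,\frac{1-s^{-1}}{1-qs}+\phi(\infty)\,\frac{1-s}{1-qs^{-1}}\\
 &=\phi(0)\Big(\frac{1-q}{1-qs}-s^{-1}\Big)+\phi(\infty)\Big(\frac{1-q}{1-qs^{-1}}-s\Big).
\end{split}
\]
The terms $s^{\mp1}$ survive in $[\ \cdot\ ]_r$ only for $r=1$, and then they can be absorbed in $\kappa$. Therefore
\[
 \Delta(u)\,G_0^\TT(\phi)=\phi(0)\,\psi(u)+\phi(\infty)\,\psi(u^{-1}),\qquad
 \psi(u)=\frac{1-q}{1-uq^r}-\kappa_0\,u^{-r},
\]
where the series $\kappa_0\in\CC[\![q]\!]$ is independent of $u$ and $\phi$. Setting $\phi=1$ and $u=1$ gives $\psi(1)=0$, so $\kappa_0=(1-q)/(1-q^r)$. Now take $\phi=\cO_0$ or $\phi=1$, and let $u\to1$:
\[
 G_0(p)=u\partial_u\psi\big|_{u=1}=(1-q)\,a,\qquad
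 G_0(1)=-(u\partial_u)^2\psi\big|_{u=1}=(1-q)\,b .
\]

\emph{The case $n=1$.} Lift the second insertion to $\cO_\infty$. In $\PP^1[2]=\PP^1\times\PP^1$, the locus $\ev_2^{-1}(\infty)$ is a copy of $\PP^1$ on which $L_1=\omega_{\PP^1}([\infty])$. This bundle has character $s$ at $0$ and $1$ at $\infty$. By \eqref{e:pullp},
\[
 \Delta(s)H(s)=(1-u^{-1})\Big(\frac{\phi(0)}{1-qs}-\frac{s\,\phi(\infty)}{1-q}\Big).
\]
The second term is absorbed in $\kappa$ as before. Dividing \eqref{e:main} by $1-u^{-1}$ gives
\[
 (1-u)\,G_1^\TT(\phi)=\frac{\phi(0)}{1-uq^r}-\kappa_1\,u^r\phi(\infty).
\]
Setting $\phi=1$ and $u=1$ gives $\kappa_1=1/(1-q^r)$. The two entries follow on taking $\phi=\cO_0$ or $\phi=1$ and letting $u\to 1$.

\emph{The case $n\geq 2$.} Lift the second and third insertions to $\cO_0$ and $\cO_\infty$. The term with $\kappa$ then vanishes, and the two scalar factors in \eqref{e:pullp} multiply to $\Delta(u)/\Delta(s)$. So \eqref{e:main} says that $G_n(\phi)$ is the dimension of the $\bmu_r$-invariant part of
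\[
 \chi\Big(\PP^1[n+1],\ \frac{\ev_1^*f_r^*\phi}{1-qL_1}\cdot\ev_2^*\cO_0\cdot\ev_3^*\cO_\infty\cdot\prod_{i=4}^{n+1}\ev_i^*f_r^*p\Big).
\]
Only the $\bmu_r$-action matters now, so we may represent the remaining copies of $p$ by distinct points of $\CC^*$. Over configurations of distinct points, $(\ev_2,\dots,\ev_{n+1})$ is a trivial $\PP^1$-bundle. On each fiber, $L_1$ is $\omega_{\PP^1}$ twisted by the $n$ points. Our Euler characteristic is thus taken on $r^{n-2}$ disjoint copies of $\PP^1$.

For $n=2$ there is one copy, and the invariant form $dw/w$ trivializes $L_1$. Hence $G_2(\phi)=\chi(\PP^1,\phi)/(1-q)$. For $n\geq 3$ the group $\bmu_r$ permutes the copies freely, and
\[
 G_n(\phi)=r^{n-3}\sum_{k\geq 0}q^k\,\chi\big(\PP^1,\ f_r^*\phi\otimes\cO(k(n-2))\big).
\]
The Euler characteristic here is $r$ for $\phi=p$, and $k(n-2)+1$ for $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:JM}]
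In degree zero, $\M_{0,n+1}(X,0)=\M_{0,n+1}\times X$ and $\cO^{\vir}=\cO$. Since $t^4=0$, only $n=2$ and $n=3$ contribute, and they give
\[
 \frac{t^2}{2(1-q)}+\frac{t^3}{6(1-q)^2}.
\]
Pairing with the $\Phi_{ij}$ and using $c_1(X)=0$, we find $t^2/2=\sum_j\Phi^{1j}\partial_{t_j}F$ and $t^3/6=\Phi^{01}F$.

For the other degrees, note that $\Phi_{01}|_\beta=1$, $\Phi_{1j}|_\beta=\beta_jp$ and $t|_\beta=\beta_tp$, while $\Phi_{ij}|_\beta=0$ for $i\geq 2$. By Theorem~\ref{t:red}, the rest of $J^K(t)$ is
\[
 \sum_\beta\sum_{r\geq 1}\GV_\beta\,Q^{r\beta}\sum_{n\geq 0}\frac{\beta_t^n}{n!}\Big(\sum_j\beta_j\Phi^{1j}\,G_n(p)+\Phi^{01}\,G_n(1)\Big).
\]
By Proposition~\ref{p:table}, the terms with $n=0$ give $a$ and $b$. With $x=r\beta_t$, the terms with $n\geq 1$ give
\[
\begin{aligned}
 \sum_{n\geq 1}\frac{\beta_t^n}{n!}\,G_n(p)&=\frac{x}{r(1-q^r)}+\frac{1}{r^2(1-q)}\sum_{n\geq 2}\frac{x^n}{n!},\\
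 \sum_{n\geq 1}\frac{\beta_t^n}{n!}\,G_n(1)&=\frac{x\,\big(r(1-q^r)-q^r\big)}{r(1-q^r)^2}+\frac{x^2}{2r^2(1-q)}
 +\sum_{n\geq 3}\frac{x^n}{n!}\,\frac{1-3q+nq}{r^3(1-q)^2}.
\end{aligned}
\]
Since $\sum_{n\geq 3}nx^n/n!=x(e^x-1-x)$, these sums are $(1-q)\,c(r,q,x)$ and $(1-q)\,d(r,q,x)$.
\end{proof}

\end{document}
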